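# An optimal depth-three normal form for Łukasiewicz logic with real scalars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Nola and Leuştean proved that every continuous piecewise linear function $[0,1]^n\to[0,1]$ is defined by a formula of their logic $\mathbb R\mathcal L$. We prove that three levels of strong connectives always suffice, and that three is optimal for every $n$. The fan-in of the two lower levels is bounded in terms of $n$ alone. The main step is a positivity theorem: every nonnegative continuous piecewise linear function is a finite sum of positive parts of one-hidden-layer ReLU networks. This strengthens the recent two-layer theorem of Brunck, Hertrich, Rueß, Stade and Yehudayoff, in which the sum has signs.

## 1. Introduction

Write $a^+=\max(a,0)$. A function on $\mathbb R^n$ or $[0,1]^n$ is *PL* if it is continuous and at each point agrees with one of finitely many affine functions, its *components*. Let $PL_n$ be the set of PL functions $[0,1]^n\to[0,1]$.

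Formulas of the logic $\mathbb R\mathcal L$ of [5] can be written with the following connectives, where $r\in[0,1]$:
$$\neg a=1-a,\qquad \Delta_r a=ra,\qquad \nabla_r a=1-r(1-a),$$
$$\bigoplus_j a_j=\min\Big(1,\sum_j a_j\Big),\qquad \bigodot_j a_j=\Big(1-\sum_j(1-a_j)\Big)^+ .$$
As for Boolean formulas, $\oplus$ and $\odot$ may have any finite number of arguments. The *depth* of a formula is the largest number of these two connectives on a branch. Unary connectives are not counted.

### Previous results

The normal form theorem of Di Nola and Leuştean [5, Theorem 7.7] states that every $f\in PL_n$ is the term function of a formula of $\mathbb R\mathcal L$. It extends McNaughton's theorem for integer coefficients [10] (see also [4, 11]) and its rational analogue [6]. Their formula is a join of meets of recursively constructed formulas. Its depth is unbounded even for fixed $n$.

The best depth bounds come from the study of ReLU networks. Call a finite linear combination of functions $A^+$, with $A$ affine, a *one-layer function*. Arora, Basu, Mianjy and Mukherjee [1] represented every PL function on $\mathbb R^n$ with $\lceil\log_2(n+1)\rceil$ hidden layers. The base of the logarithm was improved in [2, 13]. In October 2026 it was shown that two hidden layers suffice; see [17] for a subsequent improvement of the width.

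**Theorem 0** (Brunck, Hertrich, Rueß, Stade, Yehudayoff [3, Theorem 1]). *Every PL function on $\mathbb R^n$ with rational components is a finite sum $\sum_i c_i g_i^+$, where $c_i\in\mathbb Q$ and the $g_i$ are one-layer functions with rational coefficients.*

The $c_i$ have both signs, and $\oplus$ cannot subtract. Translating Theorem 0 into $\mathbb R\mathcal L$ gives depth four (Remark 1 in Section 6). I know of no better bound in the literature.

### New results

A *weighted literal* is a formula $\Delta_r v$ or $\Delta_r\neg v$, with $v$ a variable. A *clause* is a $\oplus$-sum of weighted literals. Write $m\psi$ for the $\oplus$-sum of $m$ copies of $\psi$.

**Theorem 1 (optimal normal form).** *For each $n\ge1$ there is an integer $w(n)$ with the following property. Let $f\in PL_n$ have $k$ components, with coefficients in a subfield $\mathbb K\subseteq\mathbb R$. Then $f$ is the term function of a formula*
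$$\bigoplus_{i=1}^{s}\ m_i\Big(\bigodot_{j=1}^{w_i}\nabla_{1/p_i}\lambda_{ij}\Big)$$
*in which*

- *each $\lambda_{ij}$ is a clause or a negated clause, with at most $n+2$ literals and weights in $\mathbb K$;*
- *$m_i,p_i,w_i$ are positive integers with $p_i\le w_i\le w(n)$;*
- *$s\le w(n)(2k+4n+2)^{n+1}$.*

*In particular, every formula of $\mathbb R\mathcal L$ is provably equivalent to one of depth at most three. For every $n\geq 1$, some $f\in PL_n$ has no formula of depth at most two.*

The exponent $n+1$ is the same as in the signed representations of [8]. Theorem 1 rests on removing all signs from the outer sum in Theorem 0. Put
$$H_m(z)=\min(z_1,\dots,z_m)^+ .$$

**Theorem 2 (positivity).** *For every $m$ there is an identity*
$$H_m=g_1^++\dots+g_s^+\quad\text{on }\mathbb R^m,$$
*where each $g_i$ is a rational linear combination of positive parts of rational linear forms. Consequently, a PL function on $\mathbb R^n$ is nonnegative if and only if it is a finite sum of positive parts of one-layer functions.*

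Thus every nonnegative PL function is computed by a ReLU network with two hidden layers, all output weights equal to $1$, and no output bias. For example,
$$H_3(x,y,z)=\big(z-(z-x)^+-(z-y)^+\big)^++\tfrac12\big(z-|x-y|-|x+y-z|\big)^+ .$$

The proof uses Theorem 0 as an input; all other cited tools are classical. The difficulty is that every summand must vanish wherever the sum does. Section 3 gives signed representations with controlled supports. Section 4 removes the signs, by an absorption argument away from the zero set and by induction on dimension along it. Section 5 proves Theorem 1.

## 2. Four tools

The first lemma holds for arbitrary real coefficients.

**Lemma 3.** *Let $f=\max_{I\in\mathcal I}\min_{i\in I}A_i$, where $A_1,\dots,A_k$ are affine, and put $A_0=0$. Then*
$$f^+=\sum_S\Big(\min_{i\in S}A_i-\max_{j\in\{0,\dots,k\}\setminus S}A_j\Big)^+,\tag{1}$$
*where $S$ runs over the subsets of $\{1,\dots,k\}$ that contain a member of $\mathcal I$.*

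*Proof.* Fix $x$. A real number $t$ satisfies $0\le t<f(x)$ exactly when $\{i:A_i(x)>t\}$ is one of these sets $S$. The values of $t$ giving a particular $S$ form an interval whose length is the corresponding summand. ∎

Every PL function on $\mathbb R^n$ or $[0,1]^n$ is a maximum of minima of its components [12]. Each summand in (1) equals $(\min_{i,j}(A_i-A_j))^+$. Hence every nonnegative PL function is a sum of functions $H_m(B_1,\dots,B_m)$ with $B_j$ affine. If the function is homogeneous (always meaning positively homogeneous), the $B_j$ can be taken linear.

**Conventions.** From here to the end of Section 4, all affine functions, components, affine subspaces and coefficients of linear combinations are rational. So are all constants chosen large or small.

Let $\mathcal V$ be the space of one-layer functions. It contains $p\circ A$ for every affine $A$ and every PL function $p:\mathbb R\to\mathbb R$. Let $\mathcal C$ be the set of finite sums of functions $g^+$ with $g\in\mathcal V$. Define $\mathcal V^h$ and $\mathcal C^h$ in the same way, with linear forms in place of affine functions.

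Let $\mathbf A$ be a finite list of affine functions, none identically zero. Write $Z(\mathbf A)$ for the set where at least one of them vanishes. The *chambers* of $\mathbf A$ are the connected components of the complement of $Z(\mathbf A)$.

**Lemma 4 (cutting).** *Let $X$ be a union of closures of bounded chambers of $\mathbf A$. Let $F\ge0$ be continuous on $X$ and zero on $X\cap Z(\mathbf A)$. Suppose that on each chamber in $X$, $F$ agrees with some member of $\mathcal V$. Then $F\mathbf 1_X\in\mathcal C$.*

*Proof.* It suffices to treat one closed chamber $P=\{A_1,\dots,A_m\ge0\}$, on which $F=g\in\mathcal V$. Choose $x_0$ with all $A_i(x_0)>0$. For $x\notin P$, the segment from $x_0$ to $x$ leaves $P$ at a point $x'$ with $A_i(x')=0$ for some $i$. Then $g(x')=0$ and
$$\|x-x'\|\le \operatorname{diam}(P)\,\frac{-A_i(x)}{A_i(x_0)} .$$
Since $g$ is Lipschitz, $g\le K\sum_i(-A_i)^+$ outside $P$ for large $K$. Therefore $g\mathbf 1_P=\big(g-K\sum_i(-A_i)^+\big)^+$. ∎

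Next, one layer computes the minimum of absolute values up to a constant factor.

**Lemma 5.** *For each $m$ there are $M_m\in\mathcal V^h$ and a constant $\gamma_m$ such that*
$$\min_i|z_i|\le M_m(z)\le\gamma_m\min_i|z_i|\qquad(z\in\mathbb R^m).$$

*Proof.* For $\epsilon\in\{-1,0,1\}^m$, put $a_\epsilon=(-1/2)^{|\epsilon_1|+\dots+|\epsilon_m|}$. Then
$$\prod_i(1-\cos tz_i)=\sum_\epsilon a_\epsilon\cos(t\,\epsilon\cdot z),\qquad \sum_\epsilon a_\epsilon=0 .$$
The formula $\int_{\mathbb R}(1-\cos ta)t^{-2}\,dt=\pi|a|$ gives
$$-\sum_\epsilon a_\epsilon|\epsilon\cdot z|=\frac1\pi\int_{\mathbb R}\prod_i(1-\cos tz_i)\,\frac{dt}{t^2}.$$
The left side lies in $\mathcal V^h$. The right side is nonnegative and vanishes exactly when some $z_i=0$.

Subdivide $\mathbb R^m$ into finitely many simplicial cones on which both this function and $\min_i|z_i|$ are linear. On each generating ray the two functions are both zero or both positive. So each is bounded by a constant multiple of the other, and rescaling gives $M_m$. ∎

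We omit the subscript of $M_m$ when the arguments determine it.

**Lemma 6 (approximation with prescribed zeros).** *Let $h$ be continuous on a compact set $X$ and zero on $X\cap Z(\mathbf A)$. For every $\eta>0$ there is $s\in\mathcal V$ that vanishes on all of $Z(\mathbf A)$ and satisfies $|h-s|\le\eta$ on $X$.*

*Proof.* Let $\mathbf A=(A_1,\dots,A_m)$ and $\omega=\prod_i(e^{A_i}-1)$. By Dini's theorem, $h\omega^2/(\omega^2+\delta)\to h$ uniformly on $X$ as $\delta\downarrow0$. Thus $h$ is a uniform limit of functions $\omega q$ with $q$ continuous. By the Stone–Weierstrass theorem, it is a uniform limit of linear combinations of the functions
$$\omega e^{B}=\sum_{S\subseteq\{1,\dots,m\}}(-1)^{m-|S|}\exp\Big(B+\sum_{i\in S}A_i\Big),\qquad B\text{ linear}.$$
In this sum, replace $\exp$ by a univariate PL function that approximates it closely on a large interval. The result lies in $\mathcal V$. It vanishes wherever $A_i=0$, because the terms for $S$ and $S\cup\{i\}$ cancel there. ∎

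## 3. Signed representations with controlled supports

A *cap* is a function $(A_0-A_1^+-\dots-A_r^+)^+$ with the $A_j$ affine. This section proves the following.

**Proposition 7.** *Let $U\subseteq\mathbb R^n$ be open, and let $h\ge0$ be PL with compact support in $U$. Then $h$ is a linear combination of caps with compact support in $U$.*

Fix $m\ge2$. A *tent* on $\mathbb R^m$ is a cap
$$T=(L_0-L_1^+-\dots-L_{m-1}^+)^+,$$
where $L_0,\dots,L_{m-1}$ is a basis of linear forms. If $e_0,\dots,e_{m-1}$ is the dual basis, the *nodes* of $T$ are the vectors
$$c=e_0,\qquad a_j=e_0+e_j,\qquad b_j=-e_j\qquad(1\le j<m).$$

Put $(D_vF)(z)=F(z+v)-F(z)$. Call a function *negligible* if it is a finite sum of measurable functions, each annihilated almost everywhere by $D_v^2$ for some $v\ne0$. Linear functions are negligible, and so are functions invariant along a line. Write $F\equiv G$ when $F-G$ is negligible.

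The next lemma restates Theorem 0 in terms of pyramids over parallelepipeds, as in [3]. We include the reduction for completeness.

**Lemma 8.** *There are tents $T_i$ and coefficients $c_i$ with $H_m\equiv\sum_i c_iT_i$.*

*Proof.* Apply Theorem 0 to $H_m$. Replace $z$ by $\lambda z$, divide by $\lambda$, and let $\lambda\to\infty$. This expresses $H_m$ as a linear combination of functions $g^+$ with $g\in\mathcal V^h$. Checking the two signs of $a$ gives the identity
$$(y+a^+)^++\big(y-(-a)^+\big)^+=(y+a)^++y^+ .\tag{2}$$
Repeated use of (2) expresses each $g^+$ as a linear combination of functions $(L_0+\sum_jL_j^+)^+$. Such a function is the support function of $Q=\operatorname{conv}(\{0\}\cup Y)$, where $Y$ is the zonotope $L_0+\sum_j[0,L_j]$.

The support function of a polytope of dimension less than $m$ is a linear function plus a function invariant along a line. It is therefore negligible.

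If $\dim Q=m$, dissect $Q$ into the pyramids with apex $0$ over its facets not containing $0$. These facets are faces of $Y$, hence zonotopes, and can be dissected into parallelepipeds [15]. Support functions satisfy inclusion–exclusion when a convex polytope is written as a finite union of convex polytopes [14, Chapter 6]. So, modulo negligible functions, the support function of $Q$ is a sum of functions
$$(L_0'+L_1'^{\,+}+\dots+L_{m-1}'^{\,+})^+$$
in which the $L_j'$ form a basis.

Apply (2) to each of the $m-1$ inner positive parts in turn. The result is plus or minus a tent, together with terms that depend on at most $m-1$ linear forms. Those terms are negligible. ∎

The next step uses the cone-flipping device of Varchenko and Lawrence [16, 9].

**Lemma 9.** *Let $\Omega\subset\mathbb R^m$ be a nonempty open convex cone whose closure contains no line. Let $F$ be continuous and supported in $\overline\Omega$. Suppose $F\equiv\sum_i c_iT_i$, where the $T_i$ are tents whose nodes all lie in $\Omega\cup(-\Omega)$. Then $F$ is equal to a linear combination of tents supported in $\overline\Omega$.*

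*Proof.* **Step 1: a negligible function supported in $\overline\Omega$ is zero almost everywhere.** Consider the measurable functions supported in some translate of $\overline\Omega$, modulo null functions. Any two translates lie in a third, so this space is stable under every $D_v$. For $v\neq0$, the operator $D_v$ is injective on it, because no translate of $\overline\Omega$ contains a whole progression $z+\mathbb Zv$. A negligible function is annihilated by a product of such operators, which proves the claim.

It now suffices to show that each $T=T_i$ is congruent to a linear combination of tents supported in $\overline\Omega$. Step 1 and continuity then give equality everywhere.

**Step 2: decomposing a tent.** For a basis $c,v_1,\dots,v_{m-1}$, define the function $\langle c;v_1,\dots,v_{m-1}\rangle$ as follows. Its value at $\lambda c+\sum_j\mu_jv_j$ is $\lambda^+$ if all $\mu_j\ge0$, and $0$ otherwise. It is unchanged by positive rescaling of any $v_j$. Separating the possible signs of $L_1,\dots,L_{m-1}$ gives
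$$T=\sum_{v_j\in\{a_j,b_j\}}\langle c;v_1,\dots,v_{m-1}\rangle\quad\text{almost everywhere}.\tag{3}$$
Conversely, suppose $c,b_1,\dots,b_{m-1}$ is a basis and $c$ is a strictly positive combination of $a_j$ and $b_j$ for every $j$. After rescaling, $c=a_j+b_j$. So the sum in (3) is a tent, supported in the cone generated by these vectors.

**Step 3: flipping.** We have
$$\langle c;\dots,-v_j,\dots\rangle\equiv-\langle c;\dots,v_j,\dots\rangle,\qquad \langle -c;v_1,\dots\rangle\equiv\langle c;v_1,\dots\rangle .$$
Indeed, the sum of the first two brackets is almost everywhere invariant along $v_j$. The difference of the last two is annihilated by $D_c^2$.

Use these rules in (3) to replace each node $v$ by the vector $v'\in\{v,-v\}$ that lies in $\Omega$. Extend the bracket multilinearly to formal sums of symbols $[v]$ in its last $m-1$ places. We obtain
$$T\equiv\pm\langle c';E_1,\dots,E_{m-1}\rangle,\qquad E_j=[a_j']\pm[b_j'] .$$

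In the plane spanned by $c$ and $b_j$, the vectors $a_j,b_j$ lie on opposite sides of the line $\mathbb Rc$. If $E_j$ has a plus sign, both or neither were flipped, so $a_j',b_j'$ are still on opposite sides. If it has a minus sign, they are on the same side. In that case take $d_j=c'-\epsilon a_j'\in\Omega$ with $\epsilon>0$ small, and write
$$E_j=([a_j']+[d_j])-([b_j']+[d_j]).$$

After expanding, every term has the form
$$\pm\big\langle c';[p_1]+[q_1],\dots,[p_{m-1}]+[q_{m-1}]\big\rangle,$$
where $p_j,q_j\in\Omega$ lie on opposite sides of $\mathbb Rc$ in the $j$-th plane. Some strictly positive combination of $p_j,q_j$ is then a multiple of $c'$. That combination lies in $\Omega$, so the multiple is positive. By Step 2, each term is, up to sign, a tent supported in $\overline\Omega$. ∎

We can arrange the hypothesis on nodes by first splitting $H_m$.

**Lemma 10.** *Let $t(z)=\sum_it_iz_i$ with all $t_i>0$, and let $\eta>0$. Then $H_m$ is a linear combination of tents supported in the closure of*
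$$\Omega=\{z: z_i>-\eta\,t(z)\text{ for all }i\}.$$

*Proof.* The forms $z_i+\eta t(z)$ are independent, so $\overline\Omega$ contains no line. The compact simplex $\Sigma=\{z\ge0,\ t(z)=1\}$ lies in $\Omega$.

For an index $i$ and an integer $N\ge1$ we have
$$H_m(z)=\sum_{l=0}^{N-1}H_m(z^{(l)}),\qquad z^{(l)}_i=\frac{z_i}N,\quad z_j^{(l)}=z_j-\frac{l z_i}{N}\ \ (j\ne i).\tag{4}$$
Both sides vanish if $z_i\le0$. Otherwise, (4) computes the length of $[0,z_i]\cap(-\infty,\min_{j\ne i}z_j]$ by cutting $[0,z_i]$ into $N$ equal parts.

Each cone $\{z^{(l)}\ge0\}$ lies in $\{z\ge0\}$. When $t$ is written in the coordinates $z^{(l)}$, its $i$-th coefficient becomes $Nt_i+l\sum_{j\ne i}t_j$, and the others are unchanged.

Fix $R\ge1$. Apply (4) to all current summands for $i=m-1,m-2,\dots,1$ in turn, each time with $N$ large. This writes $H_m$ as a finite sum of functions $H_m\circ\Lambda$, with $\Lambda$ linear and invertible, such that
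$$\{\Lambda z\ge0\}\subseteq\{z\ge0\},\qquad t(z)=\sum_it_i'(\Lambda z)_i,\qquad t_i'\ge Rt'_{i+1}>0\quad(i<m).$$

Fix one representation from Lemma 8, independently of $R$. Composing it with $\Lambda$ gives a representation of $H_m\circ\Lambda$ with nodes $\Lambda^{-1}v$, where $v$ runs over a fixed finite set of nonzero vectors. Let $u_j$ be the $j$-th column of $\Lambda^{-1}$ divided by $t_j'$. Then $u_j\in\Sigma$. If $v_i$ is the first nonzero coordinate of $v$, then
$$\frac{\Lambda^{-1}v}{v_it_i'}=u_i+\sum_{j>i}\frac{v_jt_j'}{v_it_i'}\,u_j .$$
This point is within $C/R$ of $\Sigma$, where $C$ depends only on $\Sigma$ and the fixed nodes. For large $R$ it lies in $\Omega$. Lemma 9 therefore applies to every summand $H_m\circ\Lambda$. ∎

*Proof of Proposition 7.* By Lemma 3 we may assume $h=H_m(A_1,\dots,A_m)\ne0$, since nonnegative summands are supported inside the support of their sum.

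The support $P=\{A_1,\dots,A_m\ge0\}$ is compact. By Stiemke's theorem of the alternative, the linear parts of the $A_i$ satisfy a linear relation with strictly positive coefficients $t_i$. The constant $\sum_it_iA_i$ is positive because $h\ne0$. Normalize it to be $1$.

For small $\eta>0$, the compact set $\{A_1,\dots,A_m\ge-\eta\}$ lies in $U$. Substitute $z_i=A_i(x)$ in Lemma 10. The tents become caps supported in this set. ∎

## 4. Removing the signs

**Proposition 11 (absorption).** *Let $U=\{B_1,\dots,B_q>0\}\subset\mathbb R^n$ be bounded and nonempty, with $B_j$ affine. Put $P=\overline U$ and $u=M(B_1,\dots,B_q)$. If $h\ge0$ is PL with compact support in $U$, then*
$$h+\varepsilon u\mathbf 1_P\in\mathcal C\qquad\text{for every }\varepsilon>0 .$$

*Proof.* By Proposition 7, $h=\sum_{i=1}^Nc_iT_i$, where the $T_i$ are nonzero caps with compact support in $U$. Choose $\delta>0$ such that $\{B_1,\dots,B_q>\delta\}$ is nonempty and contains all these supports. Let $P'$ be its closure.

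Put $\mathbf A_0=(B_1-\delta,\dots,B_q-\delta)$. Write $T_i=g_i^+$, where $g_i=A_0-\sum_jA_j^+$. Then $g_i$ is the minimum of the affine functions $A_0-\sum_{j\in S}A_j$, none of which is identically zero. Let $\mathbf A_i$ consist of these functions and the members of $\mathbf A_0$. The cap $T_i$ vanishes on $Z(\mathbf A_i)$, and on each chamber of $\mathbf A_i$ it equals $g_i$ or $0$. These lists are now fixed.

Let $\eta>0$. By Lemma 6, choose $s_i\in\mathcal V$ vanishing on $Z(\mathbf A_i)$ such that $\sum_{i=1}^N|c_iT_i-s_i|\le\eta$ on $P$. Define
$$h_0=\sum_{i=1}^N s_i,\qquad h_i=c_iT_i-s_i\quad(1\le i\le N).$$
Then $h=\sum_{i=0}^Nh_i$, and for $0\le i\le N$:

- $h_i$ vanishes on $Z(\mathbf A_i)$;
- $h_i$ agrees with a member of $\mathcal V$ on each chamber of $\mathbf A_i$;
- $h_i\ge-\eta$ on $P$.

For $i=0$, the last property uses $h\ge0$.

The $h_i$ are Lipschitz, so there is $K>0$ with $|h_i|\le K|A|$ on $P$ for all $i$ and all $A\in\mathbf A_i$. Put
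$$W_i=M\Big((KA)_{A\in\mathbf A_i},\ \tfrac\eta\delta B_1,\dots,\tfrac\eta\delta B_q\Big)\in\mathcal V,\qquad W=\sum_{i=0}^NW_i .$$
Each $W_i$ is nonnegative and vanishes on $Z(\mathbf A_i)\cup Z(B_1,\dots,B_q)$. On $P'$ we have $\eta B_j/\delta\ge\eta$. The lower bound in Lemma 5 therefore gives
$$h_i+W_i\ge0\quad\text{on }P'.$$
The upper bound gives $W\le\Gamma(\eta/\delta)u$, where $\Gamma$ depends only on $q$ and the lengths of the lists. In particular, $\Gamma$ does not depend on $\eta$ or $K$. Take $\eta$ so small that $W\le\varepsilon u$.

Let $X$ be the closure of $P\setminus P'$. Then
$$h+\varepsilon u\mathbf 1_P=\sum_{i=0}^N(h_i+W_i)\mathbf 1_{P'}+W\mathbf 1_X+(\varepsilon u-W)\mathbf 1_P .$$
Every term on the right lies in $\mathcal C$ by Lemma 4. For the $i$-th term of the sum, use the list $\mathbf A_i$. For $W\mathbf 1_X$, use $\mathbf A_0$ together with the $B_j$. For the last term, use the $B_j$ alone. ∎

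To work along the zero set we use induction on the following statement.

> $(\mathrm P_d)$ Every nonnegative homogeneous PL function of at most $d$ variables lies in $\mathcal C^h$.

**Lemma 12.** *Assume $(\mathrm P_n)$. Let $f\ge0$ be PL on $\mathbb R^n$ and vanish on a finite union $Z$ of proper affine subspaces. Then there is $G\in\mathcal C$ such that $G\le f$ everywhere and $G=f$ on a neighbourhood of $Z$.*

*Proof.* We induct on the largest dimension of the subspaces, the case $Z=\emptyset$ being trivial. The subspaces can be treated one at a time, because $0\le f-G\le f$ preserves any vanishing already achieved. So let $Z$ be a single subspace, of dimension $j$. Choose an affine surjection $y:\mathbb R^n\to\mathbb R^{n-j}$ with zero set $Z$.

Choose a list $\mathbf A$ such that $f$ is affine on its chambers. Let $\mathbf B=(B_1,\dots,B_r)$ consist of the members that do not vanish identically on $Z$. The other members are linear forms in $y$.

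Let $O$ be a chamber of $\mathbf B$ that meets $Z$. After changing signs, $O=\{B_1,\dots,B_r>0\}$. Every chamber of $\mathbf A$ in $O$ has the form $O\cap y^{-1}(C)$ with $C$ an open cone, so its closure contains $O\cap Z$. The affine piece of $f$ on that chamber therefore vanishes on $Z$, and is a linear form in $y$. It follows that
$$f=F\circ y\quad\text{on }O,$$
where $F$ is the nonnegative homogeneous PL function given by the one-sided directional derivatives of $f$ at a point of $O\cap Z$.

By $(\mathrm P_n)$, $F=\sum_ag_a^+$ with $g_a\in\mathcal V^h$. Choose $K$ with $|g_a(y)|\le K\|y\|_1$ for all $a$, and put
$$p=K\sum_{i=1}^r\sum_{l=1}^{n-j}\big((y_l-B_i)^++(-y_l-B_i)^+\big),\qquad G_O=\sum_a(g_a\circ y-p)^+\in\mathcal C .$$
Then:

- outside $O$, some $B_i\le0$, so $p\ge K\|y\|_1$ and $G_O=0$;
- on $O$, we have $G_O\le f$ because $p\ge0$;
- near each point of $O\cap Z$, we have $p=0$ and $G_O=f$.

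The chambers $O$ are disjoint. Hence $G_1=\sum_OG_O$ satisfies $G_1\le f$, with equality near $Z\setminus Z(\mathbf B)$. The remaining set $Z\cap Z(\mathbf B)$ is a finite union of subspaces of dimension $j-1$, and is empty if $j=0$. Apply the induction hypothesis to $f-G_1$ and this set, and add the result to $G_1$. ∎

*Proof of Theorem 2.* Statement $(\mathrm P_1)$ holds because the functions in question are $ax^++b(-x)^+$ with $a,b\ge0$.

Assume $(\mathrm P_n)$. By Lemma 3, to prove $(\mathrm P_{n+1})$ it suffices to treat a nonzero function $F=H_q(L_1,\dots,L_q)$, where the $L_j$ are linear forms on $\mathbb R^{n+1}$. If they do not span the dual space, $F$ factors through a linear map to $\mathbb R^n$, and $(\mathrm P_n)$ applies.

Otherwise choose linear coordinates $(t,x)\in\mathbb R\times\mathbb R^n$ with $t=\sum_jL_j$. Then $F=0$ for $t\le0$. Put $B_j(x)=L_j(1,x)$ and $f(x)=F(1,x)$. The set $U=\{B_1,\dots,B_q>0\}$ is nonempty. It is bounded, because $0<B_j\le1$ on it and the $L_j$ span.

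Let $P$ and $u$ be as in Proposition 11, and let $\varepsilon=1/\gamma_q$. By Lemma 5, the function $f-\varepsilon u\mathbf 1_P$ is nonnegative and PL, and it vanishes outside $U$. Lemma 12, applied with $Z=Z(B_1,\dots,B_q)$, gives
$$f-\varepsilon u\mathbf 1_P=G+h,$$
where $G\in\mathcal C$ and $h\ge0$ is PL with compact support in $U$. By Proposition 11,
$$f=G+(h+\varepsilon u\mathbf 1_P)\in\mathcal C .$$

Write $f=\sum_ag_a^+$. Homogenize each affine function occurring in $g_a$, obtaining $\hat g_a\in\mathcal V^h$. Then $F=\sum_a\hat g_a^+$ for $t>0$, and by continuity for $t=0$. In particular $\hat g_a(0,x)\le0$, so $\hat g_a(t,x)\le K|t|$ for some $K$. Consequently
$$F=\sum_a\big(\hat g_a-K(-t)^+\big)^+\quad\text{on }\mathbb R^{n+1}.$$
This proves $(\mathrm P_{n+1})$.

In particular $H_m\in\mathcal C^h$ for every $m$. The assertion for nonnegative PL functions with real coefficients follows by substituting into these identities and using Lemma 3. The converse is immediate. ∎

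## 5. Proof of Theorem 1

We now allow coefficients in $\mathbb K$. To bound the fan-in, we first reduce to finitely many functions of $n+2$ arguments.

**Lemma 13.** *Let $f$ be as in Theorem 1. On $[0,1]^n$, it is a sum of at most $(2k+4n+2)^{n+1}$ functions*
$$\big(\min(A_1,\dots,A_p)-\max(A_{p+1},\dots,A_{n+2})\big)^+,\qquad 1\le p\le n+1,\tag{5}$$
*where the $A_j$ are affine over $\mathbb K$.*

*Proof.* Write $f$ as a maximum of minima of its components. Insert the $2n$ functions $1+x_l$ and $2-x_l$ into every minimum. This does not change $f$ on the cube.

Apply Lemma 3. Each nonzero summand, evaluated at $x$, is the length of the vertical fibre over $x$ of
$$Q=\Big\{(x,t):\max_{j\notin S}A_j(x)\le t\le\min_{i\in S}A_i(x)\Big\}.$$
The inserted functions make $Q$ bounded. These polytopes are distinct closed chambers of an arrangement of at most $N=k+2n+1$ nonvertical hyperplanes in $\mathbb R^{n+1}$.

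Subdivide the boundary of $Q$ barycentrically, and cone the subdivision from a rational interior point $b$. Each $(n-1)$-simplex of the boundary subdivision lies in exactly one vertical hyperplane. Choose $b$ outside these finitely many hyperplanes. Then every resulting $(n+1)$-simplex has $n+2$ nonvertical facets defined over $\mathbb K$, so its vertical fibre length has the form (5). These lengths add up to the fibre length of $Q$.

There is one simplex for each complete flag of faces $F_0\subset\dots\subset F_{n+1}=Q$. For each $j\le n$, record a hyperplane of the arrangement that contains $F_j$ but not $F_{j+1}$, together with the side on which $F_{j+1}$ lies. The hyperplanes determine the affine hulls of the faces, and in particular $F_0$. The sides then determine $F_1,\dots,F_{n+1}$ in turn. So there are at most $(2N)^{n+1}$ flags in total. ∎

**Lemma 14.** *Let $g=\sum_{j=1}^w\sigma_jA_j^+$, with $\sigma_j=\pm1$ and $A_j$ affine over $\mathbb K$. Suppose $g$ is positive somewhere on $[0,1]^n$. Then, for some positive integer $m$, the function $g^+/m$ is the term function of a formula*
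$$\bigodot_{j=1}^{w'}\nabla_{1/p}\lambda_j,$$
*where $1\le p\le w'\le w$ and the $\lambda_j$ are as in Theorem 1.*

*Proof.* Delete the terms with $A_j\le0$ on the whole cube. Let $p\ge1$ be the number of remaining terms with $\sigma_j=1$. Choose an integer $N$ so large that each $1-A_j/N$ is nonnegative on the cube and has all its linear coefficients in $[-1,1]$.

Fix $j$. Let $c_1,\dots,c_n$ be these coefficients, and let $r\in[0,1]\cap\mathbb K$ be the minimum of $1-A_j/N$ on the cube. Then
$$1-\frac{A_j}N=rx_1+r(1-x_1)+\sum_{c_l>0}c_lx_l+\sum_{c_l<0}|c_l|(1-x_l).$$
Replacing $+$ by $\oplus$ gives a clause $\kappa_j$ with at most $n+2$ literals. Its value is $1-A_j^+/N$.

Put $\lambda_j=\kappa_j$ if $\sigma_j=-1$, and $\lambda_j=\neg\kappa_j$ if $\sigma_j=1$. Identifying formulas with their values, we get $\sum_j(1-\lambda_j)=p-g/N$. Hence
$$\bigodot_j\nabla_{1/p}\lambda_j=\Big(1-\frac1p\sum_j(1-\lambda_j)\Big)^+=\frac{g^+}{pN}.$$
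Take $m=pN$. ∎

**The normal form.** Regard (5) as a function of $n+2$ independent variables. It is some $H_m$ composed with differences of these variables. By Theorem 2, there is $w(n)$ such that, for every $p$, it is a sum of at most $w(n)$ terms $g^+$. We may also require each $g$ to be a sum of at most $w(n)$ terms $\pm L^+$, with $L$ a rational linear form.

Lemma 13 now gives $f=\sum_{i=1}^sg_i^+$ on the cube, with the stated bound on $s$. Discard summands that vanish on the cube, and apply Lemma 14 to the others. Since $f\le1$, the ordinary sum can be replaced by $\oplus$. An empty sum is read as $\Delta_0v_1$. The multiples $m_i$ merge into the outer $\oplus$, so the depth is at most three.

Every term function lies in $PL_n$, and formulas with the same term function are provably equivalent [5, Sections 6–7]. This gives the assertion about formulas.

**Optimality.** Formulas of depth zero define affine functions. Formulas of depth one therefore define convex or concave functions. By De Morgan duality, a formula of depth at most two defines a function
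$$f=\alpha(\psi_1\oplus\dots\oplus\psi_r),$$
where $\alpha:[0,1]\to[0,1]$ is affine and each $\psi_j\ge0$ is convex or concave.

If $f$ takes both values $0$ and $1$, then $\alpha$ is the identity or negation. So one of $f^{-1}(0)$ and $f^{-1}(1)$ equals $\bigcap_j\psi_j^{-1}(0)$. This set meets the open cube in a convex set. Indeed, a nonnegative convex function has a convex zero set, and a nonnegative concave function with an interior zero vanishes identically.

Now let $f$ depend only on $x_1$ and interpolate linearly the values $0,1,0,1,0,1$ at $0,\frac15,\frac25,\frac35,\frac45,1$. Neither $f^{-1}(0)$ nor $f^{-1}(1)$ meets the open cube in a convex set. Thus $f$ requires depth three. ∎

## 6. Remarks

**1. What Theorem 0 alone gives.** By Theorem 0 and Lemmas 3 and 14, a nonzero $f\in PL_n$ satisfies $f/N=\sum_i\pm\tau_i$ for some integer $N$ and formulas $\tau_i$ of depth two. Suppose $p$ of the signs are positive. Take the $\odot$-product of $\nabla_{1/p}\tau_i$ over the positive terms and $\nabla_{1/p}\neg\tau_i$ over the negative ones. It has depth three and defines $f/(pN)$. A fourth level restores the scale.

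**2. Scalars are essential.** Consider a depth-$d$ formula of ordinary Łukasiewicz logic equivalent to $v_1\vee\dots\vee v_n$. Taking directional derivatives at $(\frac12,\dots,\frac12)$ gives a ReLU network for $\max(x_1,\dots,x_n)$ with integer weights and $d$ hidden layers. Haase, Hertrich and Loho [7] proved that this forces $d\ge\lceil\log_2n\rceil$. So McNaughton's theorem has no bounded-depth version, whereas rational scalars already give depth three.

**3. Riesz spaces.** Let $E$ be a linear subspace of any Riesz space, and let $E_1=\operatorname{span}\{e^+:e\in E\}$. Every positive element of the Riesz subspace generated by $E$ is a finite sum of elements $g^+$ with $g\in E_1$. This follows from Lemma 3 and Theorem 2, because vector lattice identities valid in $\mathbb R$ hold in every Riesz space.

**4. What remains open.** The proof gives no useful estimate for $w(n)$. I also do not know whether depth three is possible when scalar connectives may be applied only to literals.
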